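\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\OP}{OP}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\db}{d\hspace*{-0.08em}\bar{}\hspace*{0.1em}}

\begin{document}

\title{A short proof of the trace defect formulas on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an operator $A$ in Boutet de Monvel's calculus and an auxiliary elliptic differential operator $P_1$, Grubb showed that $\Tr(A(P_1-\lambda)^{-1}_+)$ has an expansion whose coefficient of $(-\lambda)^{-1}$ satisfies two trace defect formulas. We prove this without a parameter-dependent boundary calculus and without any earlier trace expansion. Functions with a jump belong to $H^s$ for $s<\frac12$. Therefore the normal trace of a singular Green operator composed with a pseudodifferential operator $Q$ is continuous in $Q$ in all orders below $1$, whether or not $Q$ has the transmission property. Both formulas follow by applying such continuous maps to the integral that defines $\log P_1$.
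\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact $n$-dimensional manifold with boundary $X'$, contained in a closed $n$-dimensional manifold $\widetilde X$. Let $A=P_++G$ be of order $\sigma$ and class $0$ in the calculus of Boutet de Monvel \cite{B}. Let $P_1$ be an elliptic differential operator of order $m>n+\sigma$ on $\widetilde X$, with resolvent $Q_\lambda$ along $\R_-$. The coefficient $C_0(A,P_{1,+})$ of $(-\lambda)^{-1}$ in the expansion of $\Tr(AQ_{\lambda,+})$ is a regularized trace of $A$. It depends on $P_1$ and need not vanish on commutators, but both defects are noncommutative residues:
\begin{align}
C_0(A,P_{1,+})-C_0(A,P_{2,+})&=-\tfrac1m\res\bigl(A(\log P_1-\log P_2)_+\bigr),\tag{0.1}\\
C_0([A,A'],P_{1,+})&=-\tfrac1m\res_X(P[P',\log P_1])-\tfrac1m\res_{X'}S.\tag{0.2}
\end{align}
In (0.2), $A'=P'_++G'$, and $P$, $P'$ have normal order $\le0$. The pseudodifferential operator ($\psi$do) $S$ on $X'$ is the integral against $\log\lambda$ of the normal trace of the singular Green part of $A[A',Q_{\lambda,+}]$.

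For $X'=\emptyset$ the formulas are due to Okikiolu \cite{O}, Kontsevich and Vishik \cite{KV}, and Melrose and Nistor \cite{MN}. For $X'\neq\emptyset$ and second-order auxiliary operators, Grubb and Schrohe \cite{GSc2} showed that the defects are local. The existence of $C_0$ for general $P_1$ and the formulas (0.1), (0.2) are the main results of Grubb \cite[Theorems 3.9, 3.10, 4.5, 4.6]{G2}.

Her proof rests on the parameter-dependent boundary calculus of \cite{G1} and its regularity numbers. The existence of $C_0$ is imported from the expansions of \cite{GSc1} by way of zeta functions. Each defect formula then needs its own term-by-term analysis of compositions, in order to gain a quarter unit of regularity. The later paper \cite{G4} keeps this method and uses (0.1) as an input. Seiler \cite{Se1} has recast the parameter-dependent calculus in terms of operator-valued symbols.

Here we use only the calculus \emph{without} parameter. Each boundary term is regarded as a linear function $\Phi(Q)$ of an arbitrary $\psi$do $Q$ put in the place of the resolvent. We show that $\Phi$ is continuous on operators of order $<1$. Since $-\lambda Q_\lambda\to I$ at a power rate in every positive order, this one fact gives the expansion and both formulas, with $S=\Phi(\log P_1)$. The statements also improve slightly. The remainder is $O(|\lambda|^{-1-\delta/m})$ for all $\delta<1$ instead of $\delta=\frac14$, and the principal symbol of $P_1$ need not be scalar. Powers of the resolvent are included, so that $m$ is arbitrary.

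Several ingredients are borrowed. From \cite[Lemmas 1.2, 1.3 and (4.3)]{G2} come the collapse of the contour onto the cut, the change of variables that turns a coefficient into a residue, and the use of the identity $-\lambda Q_\lambda=I-P_1Q_\lambda$. The case $a=0$ of our Lemma 1.3 is essentially \cite[Theorems 2.1, 2.2]{G4}, and the subtraction in its proof is Hadamard's finite part, as in \cite{PS,G3}. Estimating parametric symbols in parameter-free classes goes back to Grubb and Seeley \cite{GS}; see also \cite{Se2}. The operator-valued symbols are those of Schulze \cite{Su} and Schrohe \cite{Sch}. Particular normal traces involving logarithms were defined in \cite{GG,G4}. What appears to be new is Lemma 3.1 and the reduction of the theorems to it.

Section 1 contains the argument common to all cases. Section 2 reads off the formulas for closed manifolds, including that of Scott \cite{Sco}. The main results (0.1) and (0.2) are proved in Sections 3 and 4.

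\section{The resolvent as a bounded family of symbols}

Let $S^d$ be the Fr\'echet space of matrix-valued symbols on $\R^k\times\R^k$ with $|\partial_x^\beta\partial_\xi^\alpha a|\le C_{\alpha\beta}\ang\xi^{d-|\alpha|}$. Let $\Psi^d$ be the corresponding space of $\psi$do's in a vector bundle over $\widetilde X$. We write $\db\xi=(2\pi)^{-k}d\xi$. For a classical symbol $a$, $\res_xa$ is the integral of its term of degree $-k$ over $|\xi|=1$ with respect to $\db S=(2\pi)^{-k}dS$; it is $0$ if there is no such term.

\begin{definition}
A family $f(x,\xi,\mu)$, continuous in $\mu>0$, belongs to $\Sigma^d$ if it is bounded in $S^d$ and has the following expansion. There are functions $f_j$ on $\xi\ne0$, homogeneous of degree $d-j$ in $(\xi,\mu)$, such that for each $J$ the difference $f-\sum_{j<J}f_j$ satisfies the estimates of $S^{d-J}$ on $|\xi|\ge1$, uniformly in $\mu$.
\end{definition}

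The $f_j$ are determined by the asymptotics of $f(x,r\xi,r\mu)$ as $r\to\infty$. By homogeneity, $|\partial_x^\beta\partial_\xi^\alpha f_j|\le C|\xi|^{d-j-|\alpha|}$ for all $\xi\neq0$ and $\mu>0$. The $\mu$-independent elements of $\Sigma^d$ are the classical symbols. The usual expansions for products, adjoints and coordinate changes respect homogeneity, and their remainders depend continuously on the symbols. So $\Sigma^d$ makes sense for families of operators on $\widetilde X$, it is stable under adjoints, and $\Sigma^d\Sigma^{d'}\subset\Sigma^{d+d'}$.

An \emph{auxiliary operator} is a classical elliptic $\psi$do $P_1$ of order $m>0$ whose principal symbol $p_m$ has no eigenvalues on $\overline\R_-$. Fix a sector $V=\{|\arg(-\lambda)|<\omega_0\}$ such that $\overline V$ contains no eigenvalue of $p_m$. Then $P_1$ has only finitely many eigenvalues in $\overline V$ \cite{S}. If $\Pi$ is their spectral projection, we replace $P_1$ by $P_1(I-\Pi)+\Pi$. This changes $\log P_1$ by a smoothing operator, and $(P_1-\lambda)^{-N}$ by a smoothing family that is $O(|\lambda|^{-N-1})$ at infinity. None of our statements is affected, so we assume that $Q_\lambda=(P_1-\lambda)^{-1}$ exists for all $\lambda\in\overline V$.

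Functions of $\lambda$ are viewed as families in $\mu$ by writing $-\lambda=\mu^me^{i\omega}$. All estimates are uniform for $|\omega|\le\omega_0$. We need only the following weak form of Seeley's construction \cite{S}.

\begin{lemma}
$Q_\lambda\in\Sigma^{-m}$.
\end{lemma}

\begin{proof}
Put $p=\zeta p_m+(1-\zeta)I$, where $0\le\zeta\le1$, $\zeta=0$ near $\xi=0$ and $\zeta=1$ for $|\xi|\ge1$. Then $p$ has no eigenvalues in $\overline V$, and $b=(p-\lambda)^{-1}$ satisfies $\mu^\varepsilon b\in\Sigma^{\varepsilon-m}$ for $0\le\varepsilon\le m$. Take a quantization with $\OP(I)=I$. Then
\[
(P_1-\lambda)\OP(b)=I-R,\qquad R=\OP(pb)-P_1\OP(b),
\]
and $\mu^\varepsilon R\in\Sigma^{\varepsilon-1}$, since the principal terms cancel. The choice $\varepsilon=\min(1,m)$ shows that $R\to0$ in norm on each Sobolev space $H^s$ as $\mu\to\infty$. So $Q_\lambda$ is uniformly bounded on each $H^s$. Now
\[
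Q_\lambda=\OP(b)\sum_{j<i}R^j+Q_\lambda R^i .
\]
The first term lies in $\Sigma^{-m}$, and its first $J$ homogeneous terms do not depend on $i\ge J$. The second is uniformly bounded from $H^s$ to $H^{s+i}$ for all $s$. Hence any given $C^l$-norm of its kernel, and so any given seminorm of $\Psi^{-m-J}$, is bounded once $i$ is large.
\end{proof}

Fix $N\ge1$ and put $F_\lambda=(-\lambda Q_\lambda)^N$. Then
\[
\mu^{-mN}F_\lambda\in\Sigma^{-mN},\qquad \mu^\delta(F_\lambda-I)\in\Sigma^\delta\quad(0\le\delta\le m).\tag{1.1}
\]
The first statement is immediate. For the second, $T=-\lambda Q_\lambda=I-P_1Q_\lambda$ lies in $\Sigma^0$, and $\lambda(T-I)=P_1T$ lies in $\Sigma^m$. Since $F_\lambda-I=(T-I)\sum_{i<N}T^i$, this gives the cases $\delta=0$ and $\delta=m$. Geometric means of the estimates give the others.

Let $\mathcal C$ be the boundary of $V\cup\{|\lambda|<r\}$, with $r$ small, oriented around the spectrum. Put $\varphi(\mu)=(1+\mu^{-m})^{-N}$. The logarithm is given by
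\[
\begin{aligned}
\log P_1&=\frac i{2\pi}\int_{\mathcal C}\log\lambda\,\bigl(Q_\lambda-(1-\lambda)^{-1}I\bigr)\,d\lambda\\
&=-m\int_0^\infty\bigl(F_{-\mu^m}-\varphi(\mu)I\bigr)\frac{d\mu}\mu .
\end{aligned}\tag{1.2}
\]
By (1.1), \emph{both integrals converge absolutely in $\Psi^\delta$ for every $\delta>0$.} The first line is the usual Cauchy integral, with the corresponding integral for $\log1=0$ subtracted. For $N=1$ the second line follows by collapsing $\mathcal C$ onto $\R_-$, across which $\log\lambda$ jumps by $2\pi i$. It does not depend on $N$, because $T^N-T^{N+1}=\frac1{mN}\mu\partial_\mu T^N$ has integral $I/(mN)$ with respect to $d\mu/\mu$, for $P_1$ as well as for $I$.

We now integrate in $\xi$. Let $a\sim\sum a_j$ be a classical symbol of order $\sigma$, with $a_j$ homogeneous of degree $\sigma-j$. Call $f$ a \emph{cutoff of $a$} if, for some $M>\max(0,\sigma+k)$ and $\delta>0$,
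\[
\mu^{-M}f\in\Sigma^{\sigma-M},\qquad \mu^\delta(f-a)\in\Sigma^{\sigma+\delta}.\tag{1.3}
\]
By uniqueness, both conditions assign the same homogeneous terms $f_j$, of degree $\sigma-j$, to $f$. Below, $\sum'$ runs over the integers $j$ with $0\le j<\sigma+k+\delta$ and $j\ne\sigma+k$.

\begin{lemma}
Let $f$ be a cutoff of $a$, with $\sigma+\delta\notin\mathbb Z$. Then as $\mu\to\infty$, uniformly in $x$,
\[
\int f\,\db\xi={\sum}'c_j(x)\mu^{\sigma+k-j}+(\res_xa)\log\mu+c(x)+O(\mu^{-\delta}).\tag{1.4}
\]
If $a=0$, then $\ell=\int_0^\infty f\,d\mu/\mu$ is a classical symbol of order $\sigma$, and $c(x)=\res_x\ell$.
\end{lemma}

\begin{proof}
Put $g=f-1_{|\xi|<\mu}\,a$, $g_j=f_j-1_{|\xi|<\mu}\,a_j$ and $w(r)=\min(r^{-M},r^\delta)$. Use the first condition in (1.3) where $|\xi|\ge\mu$ and the second where $|\xi|<\mu$. This gives
\[
\begin{aligned}
|g_j|&\le C|\xi|^{\sigma-j}w(|\xi|/\mu)&&(\xi\ne0),\\
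\Bigl|g-\sum_{j<J}g_j\Bigr|&\le C|\xi|^{\sigma-J}w(|\xi|/\mu)&&(|\xi|\ge1),
\end{aligned}\tag{1.5}
\]
and $g=O(\mu^{-\delta})$ for $|\xi|\le1<\mu$.

Let $J$ be the least nonnegative integer above $\sigma+k+\delta$. Then the $g_j$ with $j<J$ are integrable over $\R^k$, and their integrals over $|\xi|\le1$ are $O(\mu^{-\delta})$. The remainder in (1.5) has integral $O(\mu^{-\delta})$ over $|\xi|\ge1$. By homogeneity,
\[
\int g\,\db\xi=\sum_{j<J}\mu^{\sigma+k-j}\int g_j(x,\xi,1)\,\db\xi+O(\mu^{-\delta}).
\]
It remains to add
\[
\int_{|\xi|<\mu}a\,\db\xi=\text{const}+\sum_{j<J}\int_{1<|\xi|<\mu}a_j\,\db\xi+O(\mu^{\sigma+k-J}).
\]
Evaluating the last integrals in polar coordinates, we obtain (1.4).

If $a=0$, then $g=f$, and (1.5) also holds for derivatives. Since $\int_0^\infty w(r)\,dr/r<\infty$, the symbol $\ell$ is classical with terms $\ell_j=\int_0^\infty f_j\,d\mu/\mu$. If $j=\sigma+k$ is not a nonnegative integer, then $c(x)=0=\res_x\ell$. Otherwise $f_j$ has degree $-k$, and
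\[
c(x)=\int f_j(x,\xi,1)\,\db\xi=\int_{|\xi|=1}\int_0^\infty f_j(x,\xi,1/r)\,\frac{dr}r\,\db S=\res_x\ell.\qedhere
\]
\end{proof}

For $k=0$, which occurs at the boundary when $n=1$, (1.3) gives $f=a+O(\mu^{-\delta})$. The lemma then holds with $c=a$ and with all $c_j$ and all residues equal to $0$.

Let $\Phi$ be a linear map from $\bigcup_{d<1}\Psi^d$ to symbols on $\R^k$. Call it \emph{admissible of order $\sigma$} if, for each $d<1$, it maps $\Psi^d$ continuously to $S^{d+\sigma}$ and maps $\Sigma^d$ to $\Sigma^{d+\sigma}$.

\begin{proposition}
Let $\Phi$ be admissible of order $\sigma$. Let $mN>\sigma+k$ and $0<\delta<\min(1,m)$. As $\lambda\to\infty$ in $V$, uniformly in $x$,
\[
\begin{aligned}
\int\Phi(F_\lambda)\,\db\xi={}&{\sum}'c_j(x)(-\lambda)^{\frac{\sigma+k-j}m}+\tfrac1m\res_x\Phi(I)\,\log(-\lambda)\\
&+c_x(\Phi,P_1)+O(|\lambda|^{-\delta/m}).
\end{aligned}\tag{1.6}
\]
Moreover:

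$1^\circ$ If $P_2$ is another auxiliary operator of order $m$, and $L=\log P_1-\log P_2$, then $\Phi(L)$ is classical of order $\sigma$ and
$c_x(\Phi,P_1)-c_x(\Phi,P_2)=-\frac1m\res_x\Phi(L)$.

$2^\circ$ If $\Phi(I)=0$, then $\Phi(\log P_1)$ is classical of order $\sigma$ and
$c_x(\Phi,P_1)=-\frac1m\res_x\Phi(\log P_1)$.
\end{proposition}

\begin{proof}
Increasing $\delta$ slightly, we may assume $\sigma+\delta\notin\mathbb Z$. By (1.1), $\Phi(F_\lambda)$ is a cutoff of $\Phi(I)$. So (1.4) holds, uniformly in $\omega$, with coefficients depending on $\omega$. Subtract the logarithmic term of (1.6) from the left-hand side. The leading term of the resulting holomorphic function is a locally uniform limit of its rescalings. It is therefore holomorphic and homogeneous, hence a constant times a power of $-\lambda$. Subtracting it and repeating gives (1.6).

Now take $\omega=0$. In $1^\circ$, $\Phi(F_{1,\lambda}-F_{2,\lambda})$ is a cutoff of $0$, and in $2^\circ$, $\Phi(F_\lambda)$ is. Since $\Phi$ is continuous on $\Psi^\delta$, it commutes with the integral (1.2). So the symbol $\ell$ of Lemma 1.3 equals $-\frac1m\Phi(L)$, respectively $-\frac1m\Phi(\log P_1)$.
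\end{proof}

From now on $C_0$ denotes the coefficient of $(-\lambda)^{-N}$ in a trace expansion formed with $Q_\lambda^N$. The theorems of \cite{G2} are the case $N=1$. We write $\res_XR=\int_X\tr\res_xR\,dx$, and similarly for $X'$.

\section{The formulas in the boundaryless case}

\begin{theorem}
Let $X=\widetilde X$, let $A$ and $A'$ be classical $\psi$do's of real orders $\sigma$ and $\sigma'$, and let $P_1$, $P_2$ be auxiliary operators of order $m$. Then
\begin{align*}
C_0(A,P_1)-C_0(A,P_2)&=-\tfrac1m\res_X(A(\log P_1-\log P_2))&&(mN>n+\sigma),\\
C_0([A,A'],P_1)&=-\tfrac1m\res_X(A[A',\log P_1])&&(mN>n+\sigma+\sigma'),\\
C_0(I,P_1)&=-\tfrac1m\res_X(\log P_1)&&(mN>n).
\end{align*}
The identities hold pointwise in $x$ for the diagonal kernels of $A(Q_{1,\lambda}^N-Q_{2,\lambda}^N)$, $A[A',Q_\lambda^N]$ and $Q_\lambda^N$, respectively.
\end{theorem}

\begin{proof}
The maps sending $Q$ to the local symbols of $AQ$ and of $A[A',Q]$ are admissible, with $k=n$. The second one annihilates $I$, and $\Tr([A,A']Q_\lambda^N)=\Tr(A[A',Q_\lambda^N])$. So Proposition 1.4 gives the first two formulas.

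For the third, let $f$ be the local symbol of $F_{-\mu^m}$. Let $[\xi]$ be smooth, positive and equal to $|\xi|$ for $|\xi|\ge1$. Then $f^0=\varphi(\mu/[\xi])I$ is also a cutoff of $I$, and $\int f^0\,\db\xi=\text{const}\cdot\mu^n+O(\mu^{-m})$. So the constant term for $f$ is $\res_x\ell$, where $\ell=\int_0^\infty(f-f^0)\,d\mu/\mu$. By (1.2), the symbol of $\log P_1$ is $m\log[\xi]\,I-m\ell$. Its residue density is by definition that of the classical part $-m\ell$.
\end{proof}

\section{Normal traces and the first defect formula}

From now on the auxiliary operators are differential, up to the smoothing modification made in Section 1. Thus $Q_\lambda$ has the transmission property. Let $A=P_++G$ have order $\sigma$. Here $P$ is classical with the transmission property, $G$ is a polyhomogeneous singular Green operator (s.g.o.) of class $0$, and $P=0$ if $\sigma\notin\mathbb Z$.

The formulas (0.1) and (0.2) are linear in $A$ and in $A'$. Choose a partition of unity $\{\theta_i\}$ so fine that any four supports lie in one trivializing chart, possibly disconnected, in which $X$ is given by $x_n\ge0$. Replacing $A$ by $\theta_iA\theta_j$, and $A'$ likewise, we may work on $\R^n$ with compactly supported kernels. An operator $Q$ on $\widetilde X$ is represented there by $\psi Q\psi$, where $\psi$ is supported in the chart and equals $1$ near the four supports. This changes neither traces nor residues. As in \cite{G2}, normal traces are taken in these coordinates and the contributions of the pieces are added.

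If $G$ has symbol-kernel $\tilde g(x',x_n,y_n,\xi')$, its normal trace $\tr_nG$ is the $\psi$do on $\R^{n-1}$ with symbol $\int_0^\infty\tilde g(x',x_n,x_n,\xi')\,dx_n$. We use the same notation for this symbol. The residue of \cite{FGLS}, normalized as in \cite{GSc1}, is
\[
\res A=\res_XP+\res_{X'}\tr_nG.\tag{3.1}
\]
If $\sigma<-n$, then $A$ is trace-class, and with $p$ the symbol of $P$,
\[
\Tr A=\int_{x_n>0}\int\tr p\,\db\xi\,dx+\iint\tr\tr_nG\,\db\xi'\,dx'.\tag{3.2}
\]

Let $\chi_\pm$ be restriction to $\pm x_n>0$ followed by extension by zero. Functions on $\R^n_+$ are identified with their extensions by zero, so that $P_+=\chi_+P\chi_+$. Call $K$ a \emph{two-sided s.g.o.}\ if each of its four blocks $\chi_\pm K\chi_\pm$, $\chi_\pm K\chi_\mp$ becomes a polyhomogeneous s.g.o.\ of class $0$ after reflection of the negative half-space. The operators $\chi_\pm P\chi_\mp$ are of this kind, of order $\sigma$ \cite[Chapter 2]{G1}. On functions that are smooth up to $x_n=0$ from each side,
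\[
A=\chi_+P+K,\qquad K=G-\chi_+P\chi_-.\tag{3.3}
\]
Hence, if $Q$ has order $\le0$ and the transmission property,
\[
AQ_+=(PQ)_++KQ\chi_+,\tag{3.4}
\]
where the last term is an s.g.o.\ of class $0$.

We regard operators on $\R^n$ as $\psi$do's in $x'$ whose symbols are operators in $x_n$. For integers $l\ge0$, let $\cH^l$ consist of the $u\in L_2(\R)$ for which $\ang{x_n}^lu$ lies in $H^l$ on each half-line. Jumps at $0$ are allowed. Let $\cH^{-l}$ be the antidual, and put $\kappa_ru(x_n)=r^{1/2}u(rx_n)$. For two such spaces, $S^d(E,E')$ is defined by
\[
\bigl\|\kappa_{\ang{\xi'}}^{-1}\,\partial_{x'}^\beta\partial_{\xi'}^\alpha a(x',\xi')\,\kappa_{\ang{\xi'}}\bigr\|_{\mathcal L(E,E')}\le C_{\alpha\beta}\ang{\xi'}^{d-|\alpha|}.
\]
Homogeneity of degree $d$ now means $f(x',r\xi',r\mu)=r^d\kappa_rf(x',\xi',\mu)\kappa_r^{-1}$. Let $\Sigma_J^d(E,E')$ be defined as in Definition 1.1, but with the expansion required only up to $J$ terms. We use three standard facts from the parameter-free calculus \cite{Sch,Su}.

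\begin{itemize}
\item[(a)] If $a\in S^d(E',E'')$ and $b\in S^{d'}(E,E')$, the symbol of the composed operator differs from $\sum_{|\alpha|<J}\frac1{\alpha!}\partial_{\xi'}^\alpha a\,D_{x'}^\alpha b$ by an element of $S^{d+d'-J}(E,E'')$ that depends continuously on $(a,b)$. Hence the classes $\Sigma_J$ compose, with addition of orders.
\item[(b)] A two-sided s.g.o.\ of order $\sigma$ has its symbol in $\Sigma_J^\sigma(\cH^{-l},\cH^l)$ for all $l$ and $J$. This restates the definition of its symbol-kernels.
\item[(c)] If $P$ has order $\sigma$ and the transmission property, and $l'\ge0$ is given, then $P_+$ has its symbol in $S^\sigma(\cH^l,\cH^{l'})$ for large $l$.
\end{itemize}

The next lemma contains all the boundary analysis we need.

\begin{lemma}
Let $K$ be a two-sided s.g.o.\ of order $\sigma$. Let $B=P'_++K'$ have order $\sigma'$, where $P'$ is classical with the transmission property and $K'$ is a two-sided s.g.o. Then $Q\mapsto\tr_n(KQB)$, defined as the trace of the operator-valued symbol, is admissible of order $\sigma+\sigma'$, with $k=n-1$. It is the usual normal trace whenever $KQB$ is an s.g.o.\ of class $0$.
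\end{lemma}

\begin{proof}
\emph{Estimates.} Let $q\in S^d$ with $d<1$, and choose $0\le s<\frac12$ with $d\le2s$. With $\rho=\ang{\xi'}$,
\[
\kappa_\rho^{-1}\,q(x',x_n,\xi',D_n)\,\kappa_\rho=q(x',x_n/\rho,\xi',\rho D_n).
\]
Since $\rho\ge1$ and $\ang{(\xi',\rho\xi_n)}=\rho\ang{\xi_n}$, the symbol on the right is $\rho^d$ times an element of a bounded subset of $S^d(\R\times\R)$. So the operator has norm $O(\rho^d)$ from $H^s(\R)$ to $H^{s-d}(\R)\subset H^{-s}(\R)$. The same holds for $\partial_{x'}^\beta\partial_{\xi'}^\alpha q$, with $d-|\alpha|$ in place of $d$.

Integration by parts on each half-line gives $|\hat u(\xi_n)|\le C\ang{\xi_n}^{-1}\|u\|_{\cH^1}$. Thus $\cH^1\subset H^s(\R)$, and by duality $H^{-s}(\R)$ maps into $\cH^{-1}$. We conclude that
\[
q\mapsto q(x',x_n,\xi',D_n)\ \text{ is continuous from $S^d$ to $S^d(\cH^1,\cH^{-1})$.}\tag{3.5}
\]

\emph{Homogeneous terms.} Let $q\in\Sigma^d$ and fix $J$. Taylor's formula in $x_n$, applied to each $q_j$, gives for $|\xi'|\ge1$
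\[
q=\sum_{i+j<J}\frac{x_n^i}{i!}\,\partial_{x_n}^iq_j\big|_{x_n=0}+\sum_{i=0}^Jx_n^i\,r_i,
\]
with $r_i$ bounded in $S^{d-J+i}$. As operators in $x_n$, the terms of the first sum are homogeneous of degree $d-i-j$. Multiplication by $x_n$ is a symbol of order $-1$ which lowers the index of $\cH^{\pm l}$ by one. So (3.5) shows that $q\in\Sigma_J^d(\cH^1,\cH^{-1-J})$.

Apply the same expansion to the symbol of $P'$. All its terms and remainders $r_i$ have the transmission property. By (c) and (b), the symbol of $B$ therefore lies in $\Sigma_J^{\sigma'}(\cH^l,\cH^1)$ for some $l=l(J)$.

\emph{The trace.} Compose along
\[
\cH^l\xrightarrow{\ B\ }\cH^1\xrightarrow{\ Q\ }\cH^{-1-J}\xrightarrow{\ K\ }\cH^{l+2}.
\]
By (a) and (b), the symbol of $KQB$ depends continuously on $Q\in\Psi^d$ as an element of $S^{d+\sigma+\sigma'}(\cH^l,\cH^{l+2})$. It lies in $\Sigma_J^{d+\sigma+\sigma'}(\cH^l,\cH^{l+2})$ when $Q\in\Sigma^d$.

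The embedding $\cH^{l+2}\subset\cH^l$ is trace-class, being a product of two Hilbert--Schmidt embeddings. So the trace on $\cH^l$, taken for each matrix entry, is a bounded linear functional on $\mathcal L(\cH^l,\cH^{l+2})$. It is invariant under conjugation by $\kappa_r$. It therefore turns the operator-valued estimates and homogeneities into ordinary ones.

The symbol of $KQB$ maps into every $\cH^{l'}$, so by cyclicity its trace does not change when $l$ is increased. As $J$ is arbitrary, the map is admissible. For an s.g.o.\ of class $0$, cyclicity shows in the same way that we get the trace on $L_2$. This is the integral of the symbol-kernel over the diagonal.
\end{proof}

Let $L=\log P_1-\log P_2$. By (1.2) and Lemma 1.3 it is classical of order $0$, and its homogeneous terms are the integrals of those of $Q_{2,\lambda}-Q_{1,\lambda}$ over $\R_-$. If $m$ is even, the parametrix recursion for a differential operator gives $q_j(x,-\xi,\mu)=(-1)^jq_j(x,\xi,\mu)$. The terms of $L$ inherit this parity, so $L$ has the transmission property. Then (3.1) and (3.4) give
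\[
\res(AL_+)=\res_X(PL)+\res_{X'}\tr_n(KL\chi_+).\tag{3.6}
\]
For odd $m$ the right-hand side is still meaningful by Lemma 3.1, and we take it as the definition.

In \cite[Section 3]{G2} the principal symbol is scalar, which forces $m$ to be even when $n\ge2$. Indeed, an odd symbol $p_m$ is real at some point $\xi$ of the sphere, and then one of $p_m(\pm\xi)$ lies on $\overline\R_-$.

\begin{theorem}
Let $A=P_++G$ be of order $\sigma$ and class $0$, and let $P_1$, $P_2$ be auxiliary differential operators of order $m$. Let $mN>n+\sigma$ and $0<\delta<1$. As $\lambda\to\infty$ in $V$,
\[
\begin{aligned}
\Tr\bigl(A(Q_\lambda^N)_+\bigr)={}&\sum_{\substack{0\le j<n+\sigma+\delta\\ j\ne n+\sigma}}c_j(-\lambda)^{\frac{n+\sigma-j}m-N}+\tfrac1m\res A\,(-\lambda)^{-N}\log(-\lambda)\\
&+C_0(A,P_{1,+})(-\lambda)^{-N}+O(|\lambda|^{-N-\delta/m}),
\end{aligned}\tag{3.7}
\]
and
\[
C_0(A,P_{1,+})-C_0(A,P_{2,+})=-\tfrac1m\res\bigl(A(\log P_1-\log P_2)_+\bigr).
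\]
\end{theorem}

\begin{proof}
Let $\Phi_0(Q)$ be the symbol of $PQ$, and let $\Phi_1(Q)=\tr_n(KQ\chi_+)$. Both maps are admissible of order $\sigma$, the second by Lemma 3.1 with $B=I_+$. By (3.2) and (3.4),
\[
\Tr(AF_{\lambda,+})=\int_{x_n>0}\int\tr\Phi_0(F_\lambda)\,\db\xi\,dx+\iint\tr\Phi_1(F_\lambda)\,\db\xi'\,dx'.\tag{3.8}
\]
Apply Proposition 1.4 to both terms. Since $\Phi_0(I)=p$ and $\Phi_1(I)=\tr_nG$, (1.6) and (3.1) give (3.7). Part $1^\circ$ and (3.6) give the defect formula.
\end{proof}

\begin{remark}
The bound $d<1$ in Lemma 3.1 is sharp. For the symbol-kernel $2\rho\,e^{-\rho(x_n+y_n)}$, $\rho=\ang{\xi'}$, and an $x$-independent symbol $q$, the normal trace of $GQ_+$ is $\int2\rho\,(\rho^2+\xi_n^2)^{-1}q(\xi)\,\db\xi_n$. This diverges for $q=\ang\xi$.
\end{remark}

\section{The commutator formula}

Let $A=P_++G$ and $A'=P'_++G'$ have orders $\sigma$, $\sigma'$ and class $0$, with $P=P'=0$ unless both orders are integers. As in \cite{G2}, assume that $P$ and $P'$ have normal order $\le0$: their symbols and all derivatives are bounded in $\xi_n$ at $x_n=0$. Then $AA'=(PP')_++G''$ with $G''$ of class $0$. Also $P'\chi_+u$ has no part supported on $x_n=0$ for smooth $u$, and the same is true of $P^*\chi_+u$. Thus, in addition to (3.3),
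\begin{align*}
A'&=P'\chi_++K',&K'&=G'-\chi_-P'\chi_+,\\
AA'&=\chi_+PP'+K'',&K''&=G''-\chi_+PP'\chi_-.
\end{align*}
For $Q$ of order $\le0$ with the transmission property, we obtain
\begin{align*}
AA'Q_+&=(PP'Q)_++K''Q\chi_+,\\
AQ_+A'&=(PQP')_++KQA'+\chi_+PQK'.
\end{align*}
So $A[A',Q_+]=(P[P',Q])_++\mathcal G(Q)$, where the singular Green part is the sum of three s.g.o.s of class $0$:
\[
\mathcal G(Q)=K''Q\chi_+-KQA'-\chi_+PQK'.\tag{4.1}
\]

\begin{theorem}
Let $A$, $A'$ be as above, and let $P_1$ be an auxiliary differential operator of order $m$. Let $mN>n+\sigma+\sigma'$. Then $\Tr([A,A'](Q_\lambda^N)_+)$ has an expansion {\rm(3.7)}, with $\sigma+\sigma'$ in place of $\sigma$ and no logarithmic term. The integral
\[
S=\frac i{2\pi}\int_{\mathcal C}\log\lambda\;\tr_n\mathcal G(Q_\lambda)\,d\lambda\tag{4.2}
\]
converges and defines a classical $\psi$do of order $\sigma+\sigma'$ on the boundary, and
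\[
C_0([A,A'],P_{1,+})=-\tfrac1m\res_X(P[P',\log P_1])-\tfrac1m\res_{X'}S.
\]
\end{theorem}

\begin{proof}
Lemma 3.1 applies to the first two terms of (4.1). It also applies to the adjoint of the third, which is $K'^*Q^*B$ with $B=P^*\chi_+=(P^*)_++\chi_-P^*\chi_+$. Adjoints preserve the symbol classes and commute with $\tr_n$. Hence $\Phi_1(Q)=\tr_n\mathcal G(Q)$ extends to an admissible map of order $\sigma+\sigma'$. The map $\Phi_0$ sending $Q$ to the symbol of $P[P',Q]$ is admissible as well. Both maps annihilate $I$, since $I$ commutes with $A'$ and $P'$.

The operators $A'(AF_{\lambda,+})$ and $(AF_{\lambda,+})A'$ have class $0$ and order $<-n$. Their generalized eigenvectors for nonzero eigenvalues are smooth, so they have the same nonzero eigenvalues with multiplicities. By Lidskii's theorem their traces agree. Thus
\[
\Tr([A,A']F_{\lambda,+})=\Tr(A[A',F_{\lambda,+}]),
\]
and by (3.2) this equals the right-hand side of (3.8) with the present $\Phi_0$ and $\Phi_1$.

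Proposition 1.4 $2^\circ$ now gives the expansion and the formula, with the classical symbol $\Phi_1(\log P_1)$ in the place of $S$. Finally, apply the continuous map $\Phi_1$ to the first line of (1.2). As $\Phi_1(I)=0$, this shows that (4.2) converges and equals $\Phi_1(\log P_1)$.
\end{proof}

\begin{remark}
The proof shows that $S=\tr_n\mathcal G(\log P_1)$. So (0.2) can be read as
\[
C_0([A,A'],P_{1,+})=-\tfrac1m\res\bigl(A[A',(\log P_1)_+]\bigr),
\]
with the residue formed by (3.1), although this operator lies outside the calculus. Since Proposition 1.4 is pointwise in $x$, the interior and boundary terms in Theorems 3.2 and 4.1 match separately, before integration over $X$ and $X'$.
\end{remark}

\begin{remark}
Section 5 of \cite{G2} contains a further result, a version of Scott's formula for the resolvent $Q_{\lambda,+}+G_\lambda$ of a parameter-elliptic boundary problem of order $m>n$. Its statement presupposes the construction of $G_\lambda$ in \cite[Section 3.3]{G1}, which we do not simplify. Given that construction, its boundary term is one more instance of Lemma 1.3. Let $s'$ be the symbol of $\tr_nG_\lambda$ minus its principal part. When there are no eigenvalues on $\overline\R_-$, the estimates of \cite{G1} (order $-m-1$, regularity $-\frac34$) say that $\mu^ms'$ is a cutoff of $0$, with $\sigma=-1$, $M=m$ and $\delta=\frac14$.
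\end{remark}

\end{document}
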